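\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of the universal bound]{A Short Proof of the Universal Bound for Chebyshev-Type Quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65D32; 41A55; 26C10.}
\keywords{Chebyshev-type quadrature; Equal weights; Moment problem; Real-rooted polynomials.}

\begin{document}

\begin{abstract}
Peled bounded the number of equally weighted nodes needed to reproduce the first $k$ moments of a probability measure on $[0,1]$, or any nearby moment vector, in terms of the inverse modulus of continuity of the measure. We give a short elementary proof of his theorem, with its original constants. The moments are matched one at a time. A single pass through the nodes yields either $k$ nodes that can be moved to reduce the error in the $k$th moment, or a polynomial showing that this error is already zero. No approximate quadrature, inverse mapping theorem or fixed point theorem is used.
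\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a probability measure on $[0,1]$. A \emph{Chebyshev-type quadrature} of degree at least $k$ for $\sigma$ is a list of nodes $x_1,\ldots,x_n$, repetitions allowed, for which
\begin{equation*}
\frac1n\sum_{i=1}^n x_i^j=\int t^j\,d\sigma(t),\qquad 1\le j\le k.
\end{equation*}
How large must $n$ be? Bernstein \cite{B37} found that for Lebesgue measure the answer is of order $k^2$. For general measures no bound in terms of $k$ alone is possible, and Peled \cite{P10} gave one that depends on $\sigma$ only through its concentration on short intervals. His proof approximates $\sigma$ by its quantiles, extracts many disjoint groups of $k$ well separated nodes, and corrects the moments group by group. The correction rests on a quantitative inverse mapping theorem, proved with a differential equation and Gautschi's estimate \cite{G62} for inverses of Vandermonde matrices.

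Kane \cite[Proposition 20]{K15} later found a general existence criterion, which on an interval compares the integral of a non-negative polynomial with its total variation. His method is topological: a polytope of moment vectors is mapped continuously to configurations of nodes, and a degree argument produces an exact one. Gilboa and Peled \cite{GP17} used the criterion to obtain sharp bounds for doubling weights; see \cite[Appendix C]{CLM26} for a recent application.

Our goal is a proof of Peled's theorem that needs neither the perturbation scheme nor the topology. Its tools are Lagrange interpolation, Newton's identities, and the extreme and intermediate value theorems. The next two subsections state the theorem and describe the argument. The proof is in Section~\ref{proofs_section}, together with some by-products, and Section~\ref{questions_section} lists two questions.

\subsection{The bound for the number of nodes}
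For $0<\delta<1$, the inverse modulus of continuity of $\sigma$ is
\begin{equation*}
R_\sigma(\delta):=\min\{y-x\ :\ \sigma([x,y])\ge\delta\}.
\end{equation*}
It is a non-decreasing function of $\delta$.

\begin{theorem}[Peled {\cite[Theorem 1.3]{P10}}]\label{main_thm}
Let $\sigma$ be a probability measure on $[0,1]$, let $k\ge2$ be an integer, and put
\begin{equation*}
\rho:=(k-1)R_\sigma\left(\frac1{k+3}\right),\qquad
r:=\frac{\rho}{6(k+3)}\left(\frac{\rho}{12e}\right)^{k-1}.
\end{equation*}
Suppose that $n\ge r^{-1}$ is an integer and that $p\in\R^k$ satisfies
\begin{equation}\label{p_condition}
\left|p_j-\int t^j\,d\sigma(t)\right|\le r,\qquad 1\le j\le k.
\end{equation}
Then there are $x_1,\ldots,x_n\in[0,1]$, not necessarily distinct, with
\begin{equation*}
\frac1n\sum_{i=1}^n x_i^j=p_j,\qquad 1\le j\le k.
\end{equation*}
\end{theorem}

\subsection{The method and its sources}
Among the configurations whose first $k-1$ moments are correct, take one whose $k$th moment is as close as possible to $p_k$. Choose $k$ of its nodes and change the constant term of the monic polynomial having them as roots. This changes the $k$th moment and no lower one, and it is a legal move provided that the roots stay in $[0,1]$. A greedy choice of the $k$ nodes either gives a legal move in the desired direction, or gives a non-negative polynomial of degree $k$ that vanishes at all but at most $k$ of the nodes. The second outcome is impossible because $\sigma$ is spread out.

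Several of the ingredients are known. Minimizing the moment error of an equal-weight formula is known to force multiple nodes; see Salkauskas \cite{S73} and Gautschi and Yanagiwara \cite{GY74}. The multiplicities of the roots of a real-rooted polynomial that is extremal among those with given leading coefficients were studied by Arnold \cite{A86}, Kostov \cite{K89} and Meguerditchian \cite{M92}, and the device of perturbing a factor of such a polynomial appears in Riener \cite{R12}. Testing against a polynomial with double zeros at the nodes is classical in the moment problem. Lemma~\ref{spread_lemma} uses Peled's idea of taking equally spaced quantiles, with a crude form of Gautschi's estimate. Finally, the statement of Proposition~\ref{criterion_prop} is essentially a special case of Kane's criterion (see Remark~\ref{Kane_remark}). What we contribute is its direct proof by greedy selection, and the resulting route to Theorem~\ref{main_thm}. No result of these papers is used below.

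\section{Proofs and supplements}\label{proofs_section}

\subsection{Proof of Theorem~\ref{main_thm}}
Let $\Pi_k$ be the space of real polynomials of degree at most $k$, and let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. Then $\|PQ\|\le\|P\|\,\|Q\|$ and $\max_{[0,1]}|P|\le\|P\|$. The measure enters the proof only through the following lemma.

\begin{lemma}\label{spread_lemma}
Let $R:=R_\sigma(\frac1{k+1})$ and $c:=\frac{k!}{k+1}\left(\frac R4\right)^k$. Then
\begin{equation*}
\int|P|\,d\sigma\ge c\,\|P\|\qquad\text{for all }P\in\Pi_k.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $R>0$. The quantile function $G(v):=\min\{y:\sigma([0,y])\ge v\}$ is non-decreasing and carries Lebesgue measure on $(0,1)$ to $\sigma$. For $0<u<1$ put $t_i:=G(\frac{i+u}{k+1})$, $0\le i\le k$. Then $\sigma([t_i,t_{i+1}])\ge\frac1{k+1}$, so $t_{i+1}-t_i\ge R$. Lagrange interpolation at these points gives
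\begin{equation*}
\|P\|\le\sum_{i=0}^k|P(t_i)|\prod_{j\ne i}\frac{1+t_j}{|t_i-t_j|}
\le\sum_{i=0}^k\frac{2^k|P(t_i)|}{R^k\,i!\,(k-i)!}
\le\frac{4^k}{R^k\,k!}\sum_{i=0}^k|P(t_i)|.
\end{equation*}
The integral of the last sum over $u\in(0,1)$ is $(k+1)\int|P|\,d\sigma$.
\end{proof}

The nodes are supplied by the next proposition.

\begin{proposition}\label{criterion_prop}
Let $k\ge0$ and $n\ge1$, and let $L$ be a linear functional on $\Pi_k$ with $L(1)=1$. Suppose that
\begin{equation}\label{L_condition}
L(P)\ge\frac kn\max_{[0,1]}P\qquad\text{for all $P\in\Pi_k$ with $P\ge0$ on $[0,1]$.}
\end{equation}
Then there are $x_1,\ldots,x_n\in[0,1]$ such that $L(P)=\frac1n\sum_{i=1}^nP(x_i)$ for all $P\in\Pi_k$.
\end{proposition}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Conclusion of the proof of Theorem~\ref{main_thm}]
Since $k!\ge e(k/e)^k$ and $kR\ge\rho$,
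\begin{equation*}
c\ge\frac{e}{k+3}\left(\frac{\rho}{4e}\right)^k=\frac{3^k}{2}\,r\ge(k+1)r.
\end{equation*}
Define $L$ by $L(1):=1$ and $L(t^j):=p_j$ for $1\le j\le k$. If $P\in\Pi_k$ is non-negative on $[0,1]$, then \eqref{p_condition} and Lemma~\ref{spread_lemma} give
\begin{equation*}
L(P)\ge\int P\,d\sigma-r\|P\|\ge kr\|P\|\ge\frac kn\max_{[0,1]}P.
\end{equation*}
Thus Proposition~\ref{criterion_prop} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion_prop}]
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. The configurations in $[0,1]^n$ that represent $L$ on $\Pi_{k-1}$ form a compact set, which is non-empty by the induction hypothesis. Choose one, ordered as $x_1\ge\cdots\ge x_n$, that minimizes the absolute value of
\begin{equation*}
E:=L(t^k)-\frac1n\sum_{i=1}^nx_i^k.
\end{equation*}
Suppose that $E\neq0$, and let $s=\pm1$ be its sign. Call an index $i\ge0$ \emph{marked} if $(-1)^i=s$. For $i\ge1$, let $i^*$ be the one of $i-1$ and $i$ that is marked.

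Set $z_0:=1$ and read the list $x_1,\ldots,x_n,0$ from left to right. When $z_i$ is the last term defined, \emph{skip} the next entry if it equals $z_i$ and $i$ is marked; otherwise call that entry $z_{i+1}$. This produces a sequence
\begin{equation*}
1=z_0\ge z_1\ge\cdots\ge z_m=0,\qquad\text{with $z_i>z_{i+1}$ for all marked $i<m$.}
\end{equation*}

\smallskip
\emph{Case 1: $m>k$.} Then $z_1,\ldots,z_k$ are $k$ of the nodes. Put $A(t):=\prod_{i=1}^k(t-z_i)$. For marked $j\le k$ the intervals $I_j:=(z_{j+1},z_j)$ are non-empty and disjoint, and $A$ has sign $(-1)^j=s$ on $I_j$. Take $\eps>0$ smaller than $n|E|/k$ and smaller than $|A|$ at the midpoints of these intervals.

For $1\le i\le k$, the root $z_i$ is an endpoint of $I_{i^*}$, so $A$ takes the value $s\eps$ at some $w_i$ strictly between $z_i$ and the midpoint of $I_{i^*}$. The points $w_1,\ldots,w_k\in(0,1)$ lie in disjoint half-intervals, hence they are all the roots of $A-s\eps$. By Newton's identities, the $w_i$ and the $z_i$ have the same power sums of orders less than $k$. Consequently
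\begin{equation*}
\sum_{i=1}^k(w_i^k-z_i^k)=\sum_{i=1}^k\bigl(A(w_i)-A(z_i)\bigr)=ks\eps.
\end{equation*}
Replacing the nodes $z_1,\ldots,z_k$ by $w_1,\ldots,w_k$ therefore preserves the lower moments and reduces $|E|$ by $k\eps/n$. This contradicts minimality.

\smallskip
\emph{Case 2: $m\le k$.} Put
\begin{equation*}
P(t):=-s\,t^{k-m}\prod_{i=1}^m(t-z_{i^*}).
\end{equation*}
Each marked $j$ with $0<j<m$ contributes the factor $(t-z_j)^2$. The index $m$, if marked, contributes $t$. The index $0$ is marked exactly when $s=1$, and then contributes $t-1$. Hence $P\ge0$ on $[0,1]$, and $P(z_j)=0$ for all marked $j\le m$. In particular $P$ vanishes at every skipped node, and at most $m\le k$ nodes were not skipped. Since $P+st^k\in\Pi_{k-1}$, we obtain from \eqref{L_condition}
\begin{equation}\label{final_eq}
|E|=sE=\frac1n\sum_{i=1}^nP(x_i)-L(P)\le\frac kn\max_{[0,1]}P-L(P)\le0,
\end{equation}
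again a contradiction. Thus $E=0$.
\end{proof}

\subsection{Supplements}
The proof of Theorem~\ref{main_thm} is complete. The following remarks record what else the same argument gives.

\begin{remark}[Better constants]
If $|p_j-\int t^jd\sigma|\le\eta$ for $1\le j\le k$, the proof needs only $\eta+k/n\le c$. Suppose, for instance, that $\sigma$ has a density bounded by $M$. Then $R\ge\frac1{M(k+1)}$, and so $c\ge(k+1)^{-1}(4eM)^{-k}$. Hence $\sigma$ has a Chebyshev-type quadrature of degree at least $k$ with $n$ nodes for every
\begin{equation*}
n\ge k(k+1)(4eM)^k.
\end{equation*}
The base of the exponential in \cite[Theorem 1.4]{P10} is $12eM$.
\end{remark}

\begin{remark}[Large atoms]
Suppose that $\sigma\ge a\tau$, where $a>0$ and $\tau$ is a probability measure. Applying Lemma~\ref{spread_lemma} to $\tau$ shows that Theorem~\ref{main_thm} holds for $\sigma$ with $r$ replaced by $a$ times the value of $r$ for $\tau$. Taking $a\tau$ to be $\sigma$ with its atoms truncated to mass $\eps$ gives \cite[Theorem 1.5]{P10}, without the additional requirement $n\ge(2k+6)/\eps$ made there.
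\end{remark}

\begin{remark}[Few atoms]
Question 6 in \cite[Section 3]{P10} asks for a simple bound when $\sigma$ has between $k/2$ and $k+4$ atoms. Suppose that $\sigma$ has more than $k/2$ atoms of mass at least $\lambda$, at distance at least $h>0$ from one another and from $0$ and $1$. For a measure with finitely many atoms, more than $k/2$ in number, this can be arranged by an affine change of variable. Then a Chebyshev-type quadrature of degree at least $k$ exists for every $n\ge k\lambda^{-1}(2/h)^k$.

Indeed, the induction uses \eqref{L_condition} only for non-negative $P\in\Pi_k$ with leading coefficient $\pm1$ and all roots in $[0,1]$. Such a $P$ is at most $1$ on $[0,1]$ and has at most $k/2$ distinct roots in $(0,1)$. One of the atoms is therefore at distance at least $h/2$ from all roots of $P$, and $\int P\,d\sigma\ge\lambda(h/2)^k\ge k/n$.
\end{remark}

\begin{remark}[Kane's criterion]\label{Kane_remark}
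Proposition~\ref{criterion_prop} remains true with the inequality in \eqref{L_condition} weakened to
\begin{equation*}
L(P)\ge\frac1{2n}\int_0^1|P'(t)|\,dt.
\end{equation*}
This is Kane's criterion for algebraic polynomials on an interval. Only \eqref{final_eq} needs attention. If $m$ is unmarked, then $z_m$ is the appended $0$ and not a node, since an entry following it would not have been skipped. So the nodes at which $P\ne0$ are among the $z_i$ with $i$ unmarked and $0<i<m$. Each of these lies between the zeros $z_{i+1}$ and $z_{i-1}$ of $P$, whence $2P(z_i)\le\int_{z_{i+1}}^{z_{i-1}}|P'|$. Summing over $i$ gives $\sum_{i=1}^nP(x_i)\le\frac12\int_0^1|P'|$, as needed.
\end{remark}

\section{Open questions}\label{questions_section}
\begin{enumerate}
\item Kane's criterion holds for general finite-dimensional spaces of functions, whereas Case 1 above relies on Newton's identities. Is there an equally elementary argument for trigonometric polynomials, or for general Chebyshev systems?
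\item For measures on $[0,1]$ with density at most $M$, what is the optimal exponential rate of growth in $k$ of the required number of nodes? The first remark above bounds the base by $4eM$, and we do not expect this to be sharp.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A86} V. I. Arnold, \emph{Hyperbolic polynomials and Vandermonde mappings}, Funct. Anal. Appl. \textbf{20} (1986), no.~2.

\bibitem{B37} S. N. Bernstein, \emph{Sur les formules de quadrature de Cotes et Tchebycheff}, C. R. Acad. Sci. URSS \textbf{14} (1937), 323--326; \emph{On quadrature formulas with positive coefficients} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{1} (1937), 479--503.

\bibitem{CLM26} C.-M. Chang, R. Liu and W.-J. Ma, \emph{Large gaps and BTZ entropy in modular spectra with positive integer degeneracies}, arXiv:2609.39930.

\bibitem{G62} W. Gautschi, \emph{On inverses of Vandermonde and confluent Vandermonde matrices}, Numer. Math. \textbf{4} (1962), 117--123.

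\bibitem{GY74} W. Gautschi and H. Yanagiwara, \emph{On Chebyshev-type quadratures}, Math. Comp. \textbf{28} (1974), 125--134.

\bibitem{GP17} S. Gilboa and R. Peled, \emph{Chebyshev-type quadratures for doubling weights}, Constr. Approx. \textbf{45} (2017), 193--216; arXiv:1507.01505.

\bibitem{K15} D. M. Kane, \emph{Small designs for path-connected spaces and path-connected homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6387--6414; arXiv:1112.4900.

\bibitem{K89} V. P. Kostov, \emph{On the geometric properties of Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{112} (1989), 203--211.

\bibitem{M92} I. Meguerditchian, \emph{A theorem on the escape from the space of hyperbolic polynomials}, Math. Z. \textbf{211} (1992), 449--460.

\bibitem{P10} R. Peled, \emph{Simple universal bounds for Chebyshev-type quadratures}, J. Approx. Theory \textbf{162} (2010), 2317--2348; arXiv:0903.4625.

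\bibitem{R12} C. Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra \textbf{216} (2012), 850--856; arXiv:1001.4464.

\bibitem{S73} K. Salkauskas, \emph{Almost-interpolatory Chebyshev quadrature}, Math. Comp. \textbf{27} (1973), 645--654.

\end{thebibliography}

\end{document}
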